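\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\cK}{\mathcal K}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title[The Bao--Shen metrics through their geodesics]
      {READING THE FLAG CURVATURE OF THE BAO--SHEN \\
       METRICS FROM THEIR GEODESICS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $K>1$, Bao and Shen exhibited a right invariant Randers metric on
$S^3$ which has constant flag curvature $K$ and is not projectively flat. We
give a short, self-contained proof of their theorem. One quadratic identity
shows that the geodesics are great circles turned by the Hopf action. Tilting
these circles produces pairs of Jacobi fields $\cos(\sqrt K\,t)\,E$ and
$\sin(\sqrt K\,t)\,E$. The product rule then forces $E$ to be an eigenvector
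of the spray curvature, with eigenvalue $K$. Projective flatness fails because
two geodesics launched in opposite directions bend apart.
\end{abstract}

\maketitle

\section{Introduction}

A Finsler metric $F(x,y)$ assigns lengths to tangent vectors $y\in T_xM$
without requiring that they come from an inner product, or even that $y$ and
$-y$ be equally long. One calls $F$ $y$-global if it is smooth and strongly
convex at every $y\neq0$. The role of sectional curvature is played by the flag
curvature, and $F$ is projectively flat if there are local coordinates in which
its geodesics run along straight lines. A Randers metric is the sum
$\alpha+\beta$ of a Riemannian norm and a $1$-form.

Regard $S^3$ as the group of unit quaternions, and let
$\Theta^1,\Theta^2,\Theta^3$ be the coframe dual to the vector fields $\qi x$,
$\qj x$, $\qk x$. Our subject is the following result of Bao and Shen
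\cite{BS}.

\begin{quote}
\textbf{Theorem.} Let $K>1$ and $\lambda=\pm\sqrt{K-1}$. Put
$$\alpha:=\sqrt{K(\Theta^1)^2+(\Theta^2)^2+(\Theta^3)^2}\,,\qquad
  \beta:=\lambda\,\Theta^1 .$$
Then $F:=\alpha+\beta$ is a right invariant, $y$-global, non-Riemannian Randers
metric on $S^3$, and $\beta$ is dual to a Killing field of $\alpha$ of constant
length. The metric $F$ has constant flag curvature $K$, and it is not
projectively flat on any nonempty open set.
\end{quote}

The proof in \cite{BS} evaluates all nine components of the spray curvature,
and then appeals to theorems of Douglas and of B\'acs\'o and Matsumoto for the
last assertion. These metrics were later understood as solutions of Zermelo's
navigation problem on a round sphere with a Killing wind, so that they belong to
the family of Katok \cite{K,Z}. That such a wind preserves constant flag
curvature was shown by tensor calculations in \cite{BRS}.

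Two conceptual proofs of that fact are the closest antecedents of this paper.
One is due to \'Alvarez Paiva and is presented by Dur\'an and Vit\'orio
\cite{DV}; see also \cite{JV}. It passes to the cotangent bundle and identifies
the flag curvature with a symplectic invariant of curves in a Lagrangian
Grassmannian. The other, the simplest we know of, is due to Foulon and Matveev
\cite{FM}; see also \cite{XMYZ}. They first carry geodesics and Jacobi fields
along the wind. They then characterize the flag curvature by an extremal
property of $\frac{d^2}{dt^2}\,g(J,J)$ among Jacobi fields $J$, compute the
fundamental tensor $g$ of the deformed metric, and show that corresponding
Jacobi fields have proportional lengths. Both arguments apply to more general
metrics than those considered here.

We keep the first step of Foulon and Matveev and dispense with the other three.

\begin{quote}
On the sphere, Jacobi fields need not be measured or compared. They come in
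pairs $\cos(\sqrt K\,t)\,E$, $\sin(\sqrt K\,t)\,E$ sharing the same factor $E$,
and this alone determines the curvature.
\end{quote}

The curvature argument thus needs no formula for the fundamental tensor or the
spray coefficients, no metric compatibility of a connection, and no symplectic
geometry. It starts from the definitions, and uses only the product rule and one
integration by parts.

Several ingredients are known, although we prove all of them. The description of
the geodesics goes back to Katok \cite{K}; see also Robles \cite{R}. The lemma
in \S3 is a converse to the textbook description of Jacobi fields in constant
curvature, and can be viewed as an elementary instance of the principle, central
to \cite{DV}, that the linearized geodesic flow determines the curvature. The
irreversibility of geodesics used in \S5 was studied for general Randers metrics
by Crampin \cite{C}. What we contribute is the shortcut obtained by applying the
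lemma to the tilted great circles.

In \S2 we rewrite $F$ in Euclidean terms and settle the elementary parts of the
theorem. The lemma is proved in \S3, the flag curvature is found in \S4, and
projective flatness is ruled out in \S5.

\bigskip

\section{The Randers metrics and the Hopf action}

Let $\ip{\cdot}{\cdot}$ and $|\cdot|$ be the Euclidean inner product and norm on
$\mathbb H=\mathbb R^4$. Left multiplication by $\qi$ is orthogonal and
skew-symmetric. It generates the Hopf action $x\mapsto e^{\qi\theta}x$. Since
$\qi x,\qj x,\qk x$ is an orthonormal basis of $T_xS^3=x^\perp$ and
$K=1+\lambda^2$, we have
\begin{equation}\label{ab}
 \beta=\lambda\ip{\qi x}{y},\qquad \alpha^2=|y|^2+\beta^2 .
\end{equation}
Three properties can be read off at once.

\begin{itemize}
\item For $y\ne0$ we have $|\beta|<\alpha$, so $F$ is positive and smooth. The
      fundamental tensor $g:=\frac12(F^2)_{yy}$ satisfies
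      $g(v,v)=F\,\alpha_{yy}(v,v)+F_y(v)^2$. The first term is positive unless
      $v\in\mathbb Ry$, in which case it is zero, and $F_y(y)=F>0$. So $F$ is
      $y$-global.
\item $F$ is not Riemannian, because $F(x,\qi x)-F(x,-\qi x)=2\lambda\ne0$.
\item Right translations and the Hopf action are orthogonal and commute with left
      multiplication by $\qi$, so they preserve $\alpha$ and $\beta$. The
      $\alpha$-dual of $\beta$ is $(\lambda/K)\,\qi x$. It is therefore a Killing
      field, of constant length $|\lambda|/\sqrt K$.
\end{itemize}

By \eqref{ab}, $|y|^2=\alpha^2-\beta^2=F^2-2\beta F$. Also
$|y+\lambda\qi x|^2=|y|^2+2\beta+K-1$. Combining the two gives the identity on
which everything rests:
\begin{equation}\label{key}
 |y+\lambda\qi x|^2-K=\mu\,(F-1),\qquad
 \mu:=F+1-2\beta=1+\alpha-\beta>0 .
\end{equation}
In particular, the indicatrix $\{F=1\}$ in $T_xS^3$ is the Euclidean sphere with
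center $-\lambda\qi x$ and radius $\sqrt K$. This is the navigation picture of
\cite{BRS}.

\bigskip

\section{Spray curvatures and Jacobi fields}

In this section $F$ is any $y$-global Finsler metric, and we work in a coordinate
chart. Geodesics are the solutions of the Euler--Lagrange equations of
$\frac12F^2$, written as
\begin{equation}\label{geo}
 \ddot x^i+2\,G^i(x,\dot x)=0 .
\end{equation}
The $G^i$ are positively homogeneous of degree two in $y$. The spray curvature at
$(x,y)$ is the endomorphism $\cK=(K^i_{\ k})$ of $T_xM$ defined by Berwald's
formula
\begin{equation}\label{berwald}
 K^i_{\ k}:=2(G^i)_{x^k}-y^j(G^i)_{x^jy^k}+2\,G^j(G^i)_{y^jy^k}
            -(G^i)_{y^j}(G^j)_{y^k} .
\end{equation}
The flag with pole $y$ and transverse edge $v$ has curvature
$$\frac{g(\cK v,v)}{g(y,y)\,g(v,v)-g(y,v)^2}\,.$$
Since $g(y,\cdot)=FF_y$, all flag curvatures are equal to $K$ provided that
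\begin{equation}\label{crit}
 \cK v=K\,\bigl(F^2\,v-F\,F_y(v)\,y\bigr)\qquad\text{for all } v\in T_xM .
\end{equation}

A Jacobi field along a geodesic $\gamma$ is a solution of the linearization of
\eqref{geo}, namely
\begin{equation}\label{jac}
 \ddot J+2\,G_y\dot J+2\,G_xJ=0 ,
\end{equation}
where the matrices $G_x$ and $G_y$ are evaluated at $(\gamma,\dot\gamma)$. The
variation field of any smooth family of geodesics is a Jacobi field.

\begin{quote}
\textbf{Lemma.} Let $E$ be a smooth vector field along a geodesic $\gamma$, and
let $\kappa$ be a constant. If $fE$ is a Jacobi field for every solution $f$ of
$\ddot f+\kappa f=0$, then $\cK E=\kappa E$, where $\cK$ is taken at
$(\gamma,\dot\gamma)$.
\end{quote}

\begin{proof}
Put $N:=G_y$ and $D:=\frac{d}{dt}+N$. By \eqref{geo}, the two middle terms of
\eqref{berwald} add up to $-\dot N$, so $\cK=2G_x-\dot N-N^2$. Since
$D^2J=\ddot J+2N\dot J+(\dot N+N^2)J$, equation \eqref{jac} reads $D^2J+\cK J=0$.
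For $J=fE$, the product rule turns this into
$$2\dot f\;DE+f\,\bigl(D^2E+\cK E-\kappa E\bigr)=0 .$$
At any given time, $f$ and $\dot f$ can be prescribed freely. Hence $DE$ and the
expression in parentheses both vanish identically. Then $D^2E=0$ as well, and
$\cK E=\kappa E$.
\end{proof}

As a first application, the geodesics $\gamma(t+s)$ and $\gamma(t+st)$ show that
$\dot\gamma$ and $t\dot\gamma$ are Jacobi fields. The lemma with $\kappa=0$ gives
the familiar fact that $\cK y=0$. Now both sides of \eqref{crit} are homogeneous
of degree two in $y$, both vanish at $v=y$, and $T_xM=\mathbb Ry\oplus\ker F_y$.
To establish \eqref{crit}, it is therefore enough to show that
\begin{equation}\label{goal}
 \cK v=Kv\quad
 \text{whenever $F(x,y)=1$ and $v$ is tangent to the indicatrix at $y$.}
\end{equation}

\bigskip

\section{Proof of constant flag curvature}

We return to the metric of \S2.

\subsection{The geodesics}

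For any Euclidean orthonormal pair $p,q\in\mathbb H$, we claim that
\begin{equation}\label{gamma}
 \gamma(t):=e^{-\qi\lambda t}\sigma(t),\qquad
 \sigma(t):=\cos(\sqrt K\,t)\,p+\sin(\sqrt K\,t)\,q ,
\end{equation}
is a geodesic of $F$.

Let $\gamma_s$ be a variation of $\gamma$ in $S^3$ with fixed endpoints, over a
compact time interval. Then $\sigma_s:=e^{\qi\lambda t}\gamma_s$ is a variation of
the great circle $\sigma$ with fixed endpoints, and
$\dot\sigma_s=e^{\qi\lambda t}(\dot\gamma_s+\lambda\qi\gamma_s)$. So \eqref{key}
becomes
\begin{equation}\label{var}
 |\dot\sigma_s|^2-K
 =\mu(\gamma_s,\dot\gamma_s)\,\bigl(F(\gamma_s,\dot\gamma_s)-1\bigr) .
\end{equation}
At $s=0$ the left side is zero, so $F=1$ along $\gamma$. There $\mu=2-2\beta$ is a
positive constant, because $\beta=\lambda\ip{\qi\sigma}{\dot\sigma}-\lambda^2$ and
$\frac{d}{dt}\ip{\qi\sigma}{\dot\sigma}=-K\ip{\qi\sigma}{\sigma}=0$.
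Differentiate \eqref{var} at $s=0$ and integrate over $t$. With
$V:=\partial_s\sigma_s|_{s=0}$, which is orthogonal to $\sigma$, we obtain
$$\mu\,\frac{d}{ds}\Big|_{s=0}\int F(\gamma_s,\dot\gamma_s)\,dt
  =2\int\ip{\dot\sigma}{\dot V}\,dt
  =2K\int\ip{\sigma}{V}\,dt=0 .$$
Since $F=1$ along $\gamma$, the first variation of $\int\frac12F^2\,dt$ vanishes
too. This proves the claim.

The curve \eqref{gamma} starts at $p$ with velocity $\sqrt K\,q-\lambda\qi p$. By
\eqref{key}, every $(x,y)$ with $F(x,y)=1$ arises in this way, from the
orthonormal pair
\begin{equation}\label{pq}
 p=x,\qquad q=(y+\lambda\qi x)/\sqrt K .
\end{equation}

\subsection{Tilting the great circle}

Fix $(x,y)$ with $F(x,y)=1$, and take $p,q$ as in \eqref{pq}. Let $v\in T_xS^3$ be
tangent to the indicatrix at $y$, and scale it so that $|v|=1$. The indicatrix is a
Euclidean sphere whose normal at $y$ is $q$. Hence $p,q,v$ are orthonormal, and so
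are the pairs
$$(p\cos s+v\sin s,\ q)\qquad\text{and}\qquad(p,\ q\cos s+v\sin s) .$$
Inserted into \eqref{gamma}, they give two families of geodesics through $\gamma$,
whose variation fields are
$$\cos(\sqrt K\,t)\,E\quad\text{and}\quad\sin(\sqrt K\,t)\,E,
  \qquad\text{where } E(t):=e^{-\qi\lambda t}v .$$
Here $E$ is tangent to $S^3$ along $\gamma$, since
$\ip{E}{\gamma}=\ip{v}{\sigma}=0$. As \eqref{jac} is linear, the lemma applies with
$\kappa=K$. At $t=0$ it says that $\cK v=Kv$, which is \eqref{goal}. Thus $F$ has
constant flag curvature $K$.

\bigskip

\section{Discussion}

It remains to exclude projective flatness. Since $\ddot\sigma=-K\sigma$ and
$K-\lambda^2=1$, the geodesics \eqref{gamma} satisfy
\begin{equation}\label{ode}
 \ddot\gamma+2\lambda\qi\,\dot\gamma+\gamma=0\qquad\text{in }\mathbb H .
\end{equation}
Take any $x\in S^3$ and put $e:=\qj x$. Then $F(x,\pm e)=1$, and by \eqref{ode} the
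geodesics $\gamma_\pm$ with initial velocities $\pm e$ have
$\ddot\gamma_\pm(0)=-x\mp2\lambda\qk x$.

Now let $\psi$ be any local parametrization of $S^3\subset\mathbb H$ around $x$, and
use $d\psi$ to identify coordinate vectors with tangent vectors. By \eqref{geo} and
the chain rule, $\ddot\gamma_\pm(0)=-2\,G(x,\pm e)+d^2\psi(e,e)$. Subtracting, we
find that in every chart
\begin{equation}\label{odd}
 G(x,e)-G(x,-e)=2\lambda\,\qk x\ \notin\ \mathbb R\,e .
\end{equation}
If the geodesics ran along straight lines in some chart around $x$, then by
\eqref{geo} both $G(x,e)$ and $G(x,-e)$ would be multiples of $e$. This contradicts
\eqref{odd}, and the proof of the theorem is complete.

We close with two remarks.

\begin{itemize}
\item The nonvanishing of the Douglas tensor, observed in \cite{BS}, also follows
      from \eqref{odd}. That tensor consists of the third $y$-derivatives of
      $G^i-\frac14\,y^i(G^h)_{y^h}$. If it vanished over $x$, these functions would
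      be quadratic forms in $y$, hence even, and $G(x,e)-G(x,-e)$ would be a
      multiple of $e$.
\item Formula \eqref{ab} defines a Randers metric on every sphere
      $S^{2m+1}\subset\mathbb C^{m+1}$ with $m\geqslant1$. The arguments for
      constant flag curvature and against projective flatness carry over
      unchanged, once $\qj x$ and $\qk x$ are replaced by $e$ and $\qi e$, where $e$
      is any unit vector orthogonal to $x$ and $\qi x$. These higher dimensional
      metrics are part of the classification in \cite{BRS}.
\end{itemize}

\end{document}
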